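\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\dec}{dec}
\newcommand{\st}{\mathrm{s}}
\newcommand{\ta}{\mathrm{t}}
\newcommand{\el}[3]{\langle #1, #2, #3 \rangle}

\title{Silting mutation of quivers via matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oppermann's rule for the silting mutation of a dg
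quiver algebra.

The new arrows are arranged in matrices, one for each old arrow. The formulas
for the new differential then become a single equation, and the theorem reduces
to a reflection at a source and the K\"unneth formula.
\end{abstract}

\maketitle

\section{Introduction}

Silting objects go back to Keller and Vossieck \cite{keller-vossieck}. Aihara and
Iyama \cite{aihara-iyama} showed that they can be mutated: exchanging a summand
for the cone of its approximation by the remaining summands produces another
silting object. By Keller's Morita theorem \cite{keller-dg}, mutating a dg
algebra in this way leads to a derived equivalent dg algebra, and one would like
to be able to write it down.

For Ginzburg algebras this was achieved by Keller and Yang \cite{keller-yang}.
Oppermann \cite{oppermann} then found a rule that applies to arbitrary
differentials. Later, Fosse \cite{fosse} gave a related rule for tilting
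mutation of quivers with relations.

\medskip
The purpose of this note is to give a simpler proof of Oppermann's theorem.

\begin{theorem}[{\cite[Theorem~1.1]{oppermann}}] \label{thm.main}
Suppose that the arrows of the dg quiver algebra $\Lambda = (kQ,d)$ have
non-negative homological degrees, and that $Q$ has no loop of degree $0$ at the
vertex $i$. Write $T$ for the left silting mutation of $\Lambda$ at $i$, and
$(M,\partial)$ for the mutated quiver of Section~\ref{sec.mutation}.

Then $\partial^2 = 0$, and the derived endomorphism ring of $T$ is
quasi-isomorphic to $(kM,\partial)$.
\end{theorem}

The proof in \cite[Sections~7 and~8]{oppermann}, the only one we know of in this
generality, starts from generators and relations for the endomorphism ring of
$T$. It corrects the generators so as to obtain a quasi-isomorphic subalgebra,
and compares this subalgebra to $kM$ by cancelling arrows. The identity
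$\partial^2 = 0$ is established separately, by a simultaneous induction over
paths for two auxiliary formulas.

We go in the opposite direction, and recover $\Lambda$ from $kM$. Undoing the
mutation gives a $kM$-module $U$, whose endomorphisms are matrices. Apart from
the reversed arrows, the arrows of $M$ are precisely the entries of matrices
$F(\varphi)$, one for each arrow $\varphi$ of $Q$ that is not reversed. This
defines an algebra homomorphism
\[ F \colon \Lambda \longrightarrow \End_{kM}(U). \]
Oppermann's formulas say exactly that $F$ commutes with the differentials, so
$\partial^2 = 0$ follows from $d^2 = 0$. If all arrows of $Q$ get reversed, one
sees that $F$ is a quasi-isomorphism by listing a basis. The remaining arrows
are adjoined freely on both sides, so the general case follows from the
K\"unneth formula. No corrected generators, cancellation of arrows or auxiliary
formulas for $\partial$ on paths are needed.

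\medskip
The ingredients have well-known precedents. The case where all arrows get
reversed is an instance of the reflection of Bernstein, Gelfand and Ponomarev
\cite{bgp}, in Happel's derived form \cite{happel}. Keller and Yang
\cite{keller-yang} also work with an explicit bimodule. Closest to our strategy
is Keller's treatment of Ginzburg algebras in \cite[Section~7]{keller-cy}, where
the equivalence is deduced from a tilting module over a path algebra by means of
deformed Calabi--Yau completions; see \cite{wu} for a version with frozen
vertices. Replacing free generators by matrices of free generators is Bergman's
matrix reduction \cite{bergman}, used for dg algebras by Berest, Khachatryan and
Ramadoss \cite{bkr}. The filtration argument we use for free extensions is
standard. Our contribution is to recognize Oppermann's quiver as a matrix
reduction along the reflection, and to derive the theorem from this. The proof
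uses only elementary homological algebra, and no result of the papers just
mentioned.

\medskip
Sections~\ref{sec.setup} and~\ref{sec.mutation} recall the setting and the rule,
and Section~\ref{sec.example} contains an example. The theorem is proved in
Section~\ref{sec.proof}, up to one matrix calculation which is carried out in
Section~\ref{sec.diff}.

\section{Setup} \label{sec.setup}

Let $k$ be a field and $Q$ a graded quiver with vertex set
$Q_0 = \{1,\dots,n\}$, having finitely many arrows in each degree and none in
negative degrees. An arrow $\varphi$ has degree $|\varphi|$, source $\st\varphi$
and target $\ta\varphi$. Paths are composed from right to left, so a path
\emph{begins} with its rightmost arrow. The trivial paths $e_j$ span
$R = k^n$, and $\Lambda = (kQ,d)$ is a dg algebra over $R$. All differentials
have degree $-1$.

Modules are right modules. We write $\Hom$ and $\End$ for complexes of
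morphisms, with differential $Df = d \circ f - (-1)^{|f|} f \circ d$. For
$P_j = e_j\Lambda$, left multiplication identifies $e_{j'}\Lambda e_j$ with
$\Hom_\Lambda(P_j,P_{j'})$.

Fix a vertex $i$ with no loop of degree $0$, and let $A$ be the set of arrows of
degree $0$ with source $i$. The letters $\alpha$ and $\beta$ always range over
$A$; note that $\ta\alpha \neq i$. Every path of degree $0$ from $i$ to another
vertex begins with an arrow in $A$. Hence
\[ a = (\alpha)_{\alpha} \colon P_i \longrightarrow
   \bigoplus_{\alpha} P_{\ta\alpha} \]
is a left approximation of $P_i$ by the other $P_j$ in the derived category. As
in \cite{oppermann}, the left silting mutation is formed using this
approximation:
\[ T = \Cone(a) \oplus \bigoplus_{j \neq i} P_j. \]
Since $T$ is built from the $P_j$ by finitely many sums and a cone, its derived
endomorphism ring is $\End_\Lambda(T)$.

\section{Mutation} \label{sec.mutation}

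Here we recall the rule of \cite[Section~3]{oppermann}. To tell arrows of $M$
from paths, we put brackets around their names. Degrees in $M$ are written
$\|\cdot\|$. We set $\chi(i) = 1$, and $\chi(x) = 0$ for any $x \neq i$.

\subsection*{The arrows}

The quiver $M$ has the same vertices as $Q$. For each $\alpha$ it has a
\emph{reversed} arrow $\alpha^* \colon \ta\alpha \to i$ of degree $0$. Each
arrow $\varphi \notin A$ of $Q$ contributes the following arrows, for all
$\alpha$ and $\beta$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{arrow} & \text{present if} & \text{degree} \\ \hline
{[\varphi]} \colon \st\varphi \to \ta\varphi & \text{always}
  & |\varphi| - \chi(\st\varphi) + \chi(\ta\varphi) \\
{[\alpha\varphi]} \colon \st\varphi \to \ta\alpha & \ta\varphi = i
  & \|[\varphi]\| - 1 \\
{[\varphi\beta^{-1}]} \colon \ta\beta \to \ta\varphi & \st\varphi = i
  & \|[\varphi]\| + 1 \\
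{[\alpha\varphi\beta^{-1}]} \colon \ta\beta \to \ta\alpha
  & \st\varphi = \ta\varphi = i & \|[\varphi]\|
\end{array}
\]

\subsection*{The differential}

\begin{construction} \label{const.dec}
Sorting paths by their first arrow, we write $p \in kQ$ uniquely as
\[ p = \red(p) + \sum_\beta (p/\beta)\,\beta, \]
where no path in $\red(p)$ begins with an arrow in $A$, and
$p/\beta \in kQ\, e_{\ta\beta}$.

Let $p$ be a non-trivial path not beginning with an arrow in $A$. Whenever two
consecutive arrows of $p$ meet at $i$ and the later one is not in $A$, insert
\[ \Delta = 1 - \sum_\alpha \alpha^{-1}\alpha \]
between them, and multiply out. In each resulting word, bracket every $\alpha$
with the arrow on its right and every $\alpha^{-1}$ with the arrow on its left.
This gives an element $\dec(p) \in kM$. If $p$ ends in $i$, starts in $i$, or
both, the same bracketing defines $\alpha\dec(p)$, $\dec(p)\beta^{-1}$ and
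$\alpha\dec(p)\beta^{-1}$, respectively.

For trivial paths we put $\dec(e_j) = e_j$ and $\alpha e_i = 0 = e_i\beta^{-1}$,
while the symbol $\alpha e_i \beta^{-1}$ stands for $-e_{\ta\alpha}$ if
$\alpha = \beta$ and for $0$ otherwise. All of this is extended linearly in $p$.
\end{construction}

\begin{definition} \label{def.diff}
Let $\partial$ be the $R$-linear derivation of $kM$ of degree $-1$ with
$\partial\alpha^* = 0$ and the following values on the other arrows. Given
$\varphi \notin A$, abbreviate
\[ \rho = \dec(\red(d\varphi)), \qquad \rho_\beta = \dec(d\varphi/\beta),
   \qquad \varepsilon = (-1)^{|\varphi|}. \]
If $\ta\varphi \neq i$, then
\begin{align*}
\partial[\varphi] &= \rho, \\
\partial[\varphi\beta^{-1}] &= \rho\beta^{-1} - \varepsilon[\varphi]\beta^*
  - \rho_\beta.
\end{align*}
If $\ta\varphi = i$, then
\begin{align*}
\partial[\varphi] &= \textstyle\sum_\alpha \alpha^*[\alpha\varphi] - \rho, \\
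\partial[\alpha\varphi] &= \alpha\rho, \\
\partial[\varphi\beta^{-1}] &= \textstyle\sum_\alpha
  \alpha^*[\alpha\varphi\beta^{-1}] - \rho\beta^{-1}
  + \varepsilon[\varphi]\beta^* + \rho_\beta, \\
\partial[\alpha\varphi\beta^{-1}] &= \alpha\rho\beta^{-1}
  - \varepsilon[\alpha\varphi]\beta^* - \alpha\rho_\beta.
\end{align*}
The lines involving $\beta$ apply only if $\st\varphi = i$.
\end{definition}

\begin{remark}
This is \cite[Definition~3.2]{oppermann}, signs included, with the terms
$\partial(\varphi)\beta^{-1}$ and $\partial(\alpha\varphi)\beta^{-1}$ appearing
there written out. The conventions involving $e_i$, $\alpha$ and $\beta^{-1}$
matter only if the differential of a loop at $i$ has a constant term. They are
not spelled out in \cite{oppermann}; with them, we need no condition on $d$.
\end{remark}

\section{An example} \label{sec.example}

Let $Q$ have arrows $\alpha \colon 1 \to 2$ and $\gamma \colon 2 \to 1$ of
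degree $0$, and a loop $\omega$ at $1$ of degree $1$ with
$d\omega = \gamma\alpha$. For $i = 1$ we have $A = \{\alpha\}$. The quiver $M$
has seven arrows. The differential vanishes on $\alpha^*$, $[\alpha\gamma]$ and
$[\alpha\omega]$, and
\begin{align*}
\partial[\gamma] &= \alpha^*[\alpha\gamma], &
\partial[\omega\alpha^{-1}] &= \alpha^*[\alpha\omega\alpha^{-1}]
  - [\omega]\alpha^* + [\gamma], \\
\partial[\omega] &= \alpha^*[\alpha\omega], &
\partial[\alpha\omega\alpha^{-1}] &= [\alpha\omega]\alpha^* - [\alpha\gamma].
\end{align*}
In the next section, the arrows of $Q$ will be represented by the matrices
\[ F(\alpha) = \begin{pmatrix} 0 & e_2 \end{pmatrix}, \quad
   F(\gamma) = \begin{pmatrix} [\gamma] \\ {[\alpha\gamma]} \end{pmatrix}, \quad
   F(\omega) = \begin{pmatrix} [\omega] & -[\omega\alpha^{-1}] \\
     {[\alpha\omega]} & -[\alpha\omega\alpha^{-1}] \end{pmatrix}. \]
With the differential \eqref{eq.D} on matrices, the description of $\partial$
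above shrinks to $DF(\gamma) = 0$ and $DF(\omega) = F(\gamma)F(\alpha)$, which
are the equations we started with in $Q$.

\section{Proof of the main result} \label{sec.proof}

Write $\Gamma = kM$ and $P'_j = e_j\Gamma$.

\subsection{Arrows as matrices}

Consider the index set $I = Q_0 \sqcup A$, divided into the blocks
$I_i = \{i\} \sqcup A$ and $I_j = \{j\}$ for $j \neq i$. To each index we attach
a vertex, by $v(j) = j$ and $v(\alpha) = \ta\alpha$. Let
\[ U = \bigoplus_{x \in I} u_x P'_{v(x)}, \qquad |u_x| = -\chi(x), \]
be the graded projective $\Gamma$-module on generators $u_x = u_x e_{v(x)}$. We
set
\[ d_U(u_j) = 0, \qquad d_U(u_\alpha) = u_i\alpha^*, \]
and extend by $d_U(u_x g) = d_U(u_x)\,g + (-1)^{\chi(x)}u_x\,\partial g$. The
blocks give a decomposition $U = \bigoplus_j U_j$ respected by $d_U$. Here
$U_j = P'_j$ for $j \neq i$, and $U_i$ is the cocone of
$(\alpha^*)_\alpha \colon \bigoplus_\alpha P'_{\ta\alpha} \to P'_i$.

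We view $f \in E = \End_\Gamma(U)$ as an $I \times I$ matrix, by
$f(u_y) = \sum_x u_x f_{xy}$. Composition is then matrix multiplication. For a
path $p \colon v(y) \to v(x)$ in $M$, let $\el{x}{p}{y}$ be the matrix with
entry $p$ in position $(x,y)$ and zeros elsewhere. It has degree
$\|p\| - \chi(x) + \chi(y)$, and these matrices form a basis of $E$. The
derivation $Df = d_U f - (-1)^{|f|} f d_U$ of $E$ is given by
\begin{equation} \label{eq.D}
(Df)_{xy} = (-1)^{\chi(x)} \partial f_{xy}
  + \bigl(\theta f - (-1)^{|f|} f\theta\bigr)_{xy},
\qquad \theta = \sum_\alpha \el{i}{\alpha^*}{\alpha}.
\end{equation}

\begin{construction}
We define a homomorphism of graded algebras $F \colon \Lambda \to E$. Let
$F(e_j)$ be the projection onto $U_j$, and let
$F(\alpha) = \el{\ta\alpha}{e_{\ta\alpha}}{\alpha}$. For an arrow
$\varphi \notin A$, let $F(\varphi)$ be the
$I_{\ta\varphi} \times I_{\st\varphi}$ block
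\[ F(\varphi) = \begin{pmatrix} [\varphi] & -[\varphi\beta^{-1}] \\
     {[\alpha\varphi]} & -[\alpha\varphi\beta^{-1}] \end{pmatrix}. \]
In such displays the second row stands for one row for each $\alpha$, and is
present only if the target is $i$. Likewise the second column stands for one
column for each $\beta$, and is present only if the source is $i$. The table in
Section~\ref{sec.mutation} shows that $F(\varphi)$ has degree $|\varphi|$, and
that
\begin{equation} \label{eq.entries}
\parbox{0.82\textwidth}{up to sign, the entries of the blocks $F(\varphi)$,
$\varphi \notin A$, are the non-reversed arrows of $M$, each occurring exactly
once.}
\end{equation}
\end{construction}

We will use the following fact, whose proof in Section~\ref{sec.diff} is
independent of the rest of this section.

\begin{proposition} \label{prop.dg}
We have $DF = Fd$ and $\partial^2 = 0$. Thus $\Gamma$ is a dg algebra, $U$ is a
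dg $\Gamma$-module, and $F$ is a homomorphism of dg algebras.
\end{proposition}

\subsection{The reflection}

Let $\Lambda^\circ \subseteq \Lambda$ be spanned by the $e_j$ and the arrows in
$A$. Call a path in $M$ \emph{short} if it is trivial or a reversed arrow; note
that two reversed arrows are never composable. Let $E^\circ \subseteq E$ be
spanned by the $\el{x}{q}{y}$ with $q$ short. Both are dg subalgebras, and
$F(\Lambda^\circ) \subseteq E^\circ$.

\begin{lemma} \label{lem.reflection}
The restriction $F \colon \Lambda^\circ \to E^\circ$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The basis of $E^\circ$ consists of the elements
\[ \el{j}{e_j}{j} \quad (j \in Q_0), \qquad
   \el{\ta\beta}{e_{\ta\beta}}{\beta} \quad (\beta \in A), \]
together with the pairs
\[ \el{\alpha}{e_{\ta\alpha}}{y}, \quad \el{i}{\alpha^*}{y} \qquad
   (\alpha \in A,\ y \in I,\ v(y) = \ta\alpha). \]
In such a pair $y \neq i$, so \eqref{eq.D} gives
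$D\el{\alpha}{e_{\ta\alpha}}{y} = \el{i}{\alpha^*}{y}$. Hence the pairs span an
acyclic subcomplex $K$. Modulo $K$, the map $F$ takes the $e_j$ and the $\beta$
to the elements of the first list. So $\Lambda^\circ \to E^\circ/K$ is an
isomorphism.
\end{proof}

\subsection{Adjoining the other arrows}

Let $V$ be the graded $R$-bimodule with basis the arrows of $Q$ not in $A$,
equipped with the zero differential. For a complex $X$ of $R$-bimodules put
\[ W(X) = \bigoplus_{m \geq 0} X \otimes_R (V \otimes_R X)^{\otimes_R m}. \]
We regard $E^\circ$ as a complex of $R$-bimodules via $F$.

\begin{lemma} \label{lem.free}
The multiplication maps
\begin{align*}
W(\Lambda^\circ) &\longrightarrow \Lambda, &
f_0 \otimes \varphi_1 \otimes \dots \otimes \varphi_m \otimes f_m
  &\longmapsto f_0 \varphi_1 \cdots \varphi_m f_m, \\
W(E^\circ) &\longrightarrow E, &
f_0 \otimes \varphi_1 \otimes \dots \otimes \varphi_m \otimes f_m
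  &\longmapsto f_0 F(\varphi_1) \cdots F(\varphi_m) f_m
\end{align*}
are isomorphisms of graded vector spaces.
\end{lemma}

\begin{proof}
For the first map, cut a path of $Q$ at its arrows outside $A$.

A basis of $W(E^\circ)$ is given by the tensors in which the $\varphi_l$ are
arrows and $f_l = \el{x_l}{q_l}{y_l}$, with $q_l$ short,
$y_{l-1} \in I_{\ta\varphi_l}$ and $x_l \in I_{\st\varphi_l}$. Such a tensor is
sent to
\[ \el{x_0}{\; q_0 \mu_1 q_1 \cdots \mu_m q_m}{\; y_m}, \qquad
   \text{where } \mu_l = F(\varphi_l)_{y_{l-1} x_l}. \]
By \eqref{eq.entries}, choosing $(\varphi_l, y_{l-1}, x_l)$ is the same as
choosing a non-reversed arrow $\pm\mu_l \colon v(x_l) \to v(y_{l-1})$ of $M$.
Cutting a path of $M$ at its non-reversed arrows, we see that the second map is,
up to signs, a bijection between bases.
\end{proof}

\begin{proposition} \label{prop.qis}
The map $F \colon \Lambda \to E$ is a quasi-isomorphism.
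\end{proposition}

\begin{proof}
Use Lemma~\ref{lem.free} to give $\Lambda$ and $E$ a second grading, in which a
tensor has \emph{weight} $|\varphi_1| + \dots + |\varphi_m| \geq 0$. Weights add
under multiplication, $F$ preserves them, and on $\Lambda$ the weight equals the
degree.

Apply the Leibniz rule to $f_0F(\varphi_1) \cdots F(\varphi_m)f_m$. Replacing
$f_l$ by $Df_l$ preserves the weight, whereas replacing $F(\varphi_l)$ by
$DF(\varphi_l) = F(d\varphi_l)$ lowers it by one. Hence the parts
$\Lambda_{\leq w}$ and $E_{\leq w}$ of weight at most $w$ are subcomplexes, and
the map induced by $F$ on the associated graded complexes is
$W(\Lambda^\circ) \to W(E^\circ)$. As $R$ is semisimple, this is a
quasi-isomorphism by Lemma~\ref{lem.reflection} and the K\"unneth formula.

By the five lemma and induction on $w$, each $\Lambda_{\leq w} \to E_{\leq w}$
is a quasi-isomorphism. Now pass to the union.
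\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Via $F$, the module $U$ is a dg $\Lambda$-$\Gamma$-bimodule. The dg functor
$G = - \otimes_\Lambda U$ sends $P_j$ to $U_j$, and on the complexes
$\Hom_\Lambda(P_j,P_{j'})$ it is given by $F$, so it induces quasi-isomorphisms
there. Since $G$ commutes with sums and cones, the five lemma shows that
$\End_\Lambda(T) \to \End_\Gamma(GT)$ is a quasi-isomorphism too.

The map $G(a) = (F(\alpha))_\alpha$ is the projection of $U_i$ onto
$B = \bigoplus_\alpha P'_{\ta\alpha}$, with kernel $u_iP'_i = P'_i[-1]$. So
there is an exact sequence of dg modules
\[ 0 \longrightarrow P'_i \longrightarrow \Cone(G(a)) \longrightarrow N
   \longrightarrow 0, \qquad N = \Cone(\id_B), \]
which has a graded section $\sigma$. If $h$ is a contraction of $N$, then
$D(\sigma h)$ is a section commuting with the differentials. Therefore
$GT \cong \Gamma \oplus N$. As $N$ is contractible, we obtain quasi-isomorphisms
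of dg algebras
\[ \End_\Lambda(T) \longrightarrow \End_\Gamma(\Gamma \oplus N)
   \longleftarrow \Gamma \times \End_\Gamma(N) \longrightarrow \Gamma. \]
They match the summand $\Cone(a)$ with the vertex $i$ of $M$, and each other
summand $P_j$ with the vertex $j$.
\end{proof}

\section{Well-definedness of the differential} \label{sec.diff}

It remains to prove Proposition~\ref{prop.dg}. The point is that
Construction~\ref{const.dec} describes matrix multiplication.

\begin{lemma} \label{lem.paths}
For $p \in e_{j'}\Lambda e_j$ put $\rho = \dec(\red(p))$ and
$\rho_\beta = \dec(p/\beta)$. Then $F(p)$ is the $I_{j'} \times I_j$ block
\begin{equation} \label{eq.Fp}
\begin{pmatrix} \rho & \rho_\beta - \rho\beta^{-1} \\
  \alpha\rho & \alpha\rho_\beta - \alpha\rho\beta^{-1} \end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $p$ is a path. If it is trivial, then \eqref{eq.Fp} is the
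identity block, by our conventions.

Introduce the formal column $c_i = \binom{1}{\alpha}$ and row
$r_i = (1 \ \ {-\beta^{-1}})$, and let $c_l = r_l = 1$ for vertices $l \neq i$.
On the level of words, before bracketing, we have
\[ F(\varphi) = c_{\ta\varphi}\,\varphi\, r_{\st\varphi}
   \quad (\varphi \notin A), \qquad
   F(\alpha)\,c_i = \alpha, \qquad r_i\,c_i = \Delta. \]
So if $p$ is non-trivial and does not begin with an arrow in $A$, multiplying
the matrices of its arrows gives $F(p) = c_{j'}\dec(p)\,r_j$, which is
\eqref{eq.Fp}.

Finally let $p = q\beta$. Then $q$ starts in $\ta\beta \neq i$, so $F(q)$ is the
single column $c_{j'}\dec(q)$ by the previous cases. The product $F(q)F(\beta)$
has this column in position $\beta$ and zeros elsewhere, again as in
\eqref{eq.Fp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.dg}]
Since $d$ and $D$ are derivations, it suffices to check $DF = Fd$ on generators.
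On the $e_j$ and the arrows in $A$ both sides vanish. Let $\varphi \notin A$ and
$\varepsilon = (-1)^{|\varphi|}$. By \eqref{eq.D}, the block $DF(\varphi)$ is
\[ \begin{pmatrix} \partial[\varphi] & \quad
   -\partial[\varphi\beta^{-1}] - \varepsilon[\varphi]\beta^* \end{pmatrix} \]
if $\ta\varphi \neq i$, and
\[ \begin{pmatrix}
   -\partial[\varphi] + \sum_\alpha \alpha^*[\alpha\varphi] & \quad
   \partial[\varphi\beta^{-1}] - \sum_\alpha \alpha^*[\alpha\varphi\beta^{-1}]
     - \varepsilon[\varphi]\beta^* \\[1ex]
   \partial[\alpha\varphi] & \quad
   -\partial[\alpha\varphi\beta^{-1}] - \varepsilon[\alpha\varphi]\beta^*
   \end{pmatrix} \]
if $\ta\varphi = i$. Equating these six entries with the entries of
\eqref{eq.Fp} for $p = d\varphi$ gives exactly the six formulas of
Definition~\ref{def.diff}. Thus $DF = Fd$.

We have $d_U^2(u_x) = 0$ because $\partial\alpha^* = 0$, and hence
$d_U^2(u_x g) = u_x\,\partial^2 g$. So $D^2f = d_U^2 f - f d_U^2$ is the matrix
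with entries $\partial^2 f_{xy}$. Now $D^2F(\varphi) = F(d^2\varphi) = 0$, so by
\eqref{eq.entries} the derivation $\partial^2$ vanishes on all non-reversed
arrows. It vanishes on the reversed ones as well, and therefore
$\partial^2 = 0$ and $d_U^2 = 0$.
\end{proof}

\end{document}
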